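\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[title]{appendix}
\usepackage[a4paper,left=3cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}

\DeclareMathOperator{\diag}{diag}
\newcommand{\FF}{\mathbb F}
\newcommand{\Fpr}{\FF_{pr}(s)}
\newcommand{\mR}{{\mathcal R}}
\newcommand{\mO}{{\mathcal O}}
\newcommand{\mV}{{\mathcal V}}

\title{Polynomial and rational matrices with prescribed\\
invariant rational functions and minimal indices:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The finite and infinite invariant rational functions of a rational matrix are tied to the minimal indices of its column and row spaces by a majorization relation. Baraga\~na, Dopico, Marcaida and Roca found this relation and proved that, over an algebraically closed field, it characterizes the existence of a matrix with given invariant rational functions and given column and row spaces. This work gives a short proof of their theorem and of its consequences for the four sequences of minimal indices. Necessity follows by deleting one row and one column at a time from a nonsingular matrix. Sufficiency follows by adding one row and one column at a time, in a way that realizes the finite and the infinite structure together. Apart from linear algebra, the proof assumes only the Smith--McMillan forms and the rank characterization of minimal bases. It also shows that the theorem holds over any field in which the quotient of the last and the first prescribed finite invariant rational functions splits.
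\end{abstract}

\medskip

{\bf \small AMS classification codes (2020).} {\small 15A18, 15A21, 15A29, 15A54}

\section{Introduction}

A \textit{rational matrix} is a matrix over the field $\FF(s)$ of rational functions. Its poles and zeros are recorded by its invariant rational functions, finite and at infinity. Each of its four fundamental subspaces, namely the two null spaces, the column space and the row space, carries in addition a sequence of minimal indices \cite{Fo75}. The invariant rational functions and the minimal indices of the null spaces form the \textit{complete eigenstructure}, and the eigenstructures that can occur were determined in \cite{AmBaMaRo23,AmBaMaRo25,AnDoHoMa19,DeDoVa15}.

Baraga\~na, Dopico, Marcaida and Roca \cite{BDMR} brought the other two subspaces into this inverse problem. They asked when a polynomial or rational matrix exists with given finite and infinite invariant rational functions and with
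\begin{itemize}
\item[(P1)] given column and row spaces;
\item[(P2)] given minimal indices of the column and row spaces;
\item[(P3)] given minimal indices of all four subspaces.
\end{itemize}
Their main theorem answers (P1) by a majorization condition, which is necessary over any field and sufficient over an algebraically closed one. It is stated in \cite[Theorem 5.1]{BDMR} for polynomial matrices and in \cite[Theorem 6.2]{BDMR} for rational matrices. The answers to (P2) and (P3) are deduced from it.

The proof in \cite{BDMR} is the only one we know of. It first reduces (P1) to a question about a square matrix, by means of the minimal rank factorizations of \cite{DmDoVa25}. Necessity then rests on the index sum theorem and on a determinantal lemma whose proof fills an appendix. Sufficiency has three stages. If there is no eigenvalue at infinity, a lemma from \cite{BaZa02} supplies a suitable diagonal, a theorem of Marques de S\'a \cite{Sa80} completes it to a triangular matrix, and the off-diagonal entries are then reduced. Eigenvalues at infinity are brought to that case by a M\"obius transformation, whose effect on all the data has to be followed. Lastly, rational matrices are brought to the polynomial case.

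We keep the reduction to a square matrix and replace the rest by two short inductions.
\begin{itemize}
\item The determinantal lemma is proved in one paragraph, by locating a nonzero entry in an inverse matrix (Lemma \ref{lem.minor}).
\item The matrix is built by bordering a smaller one. The finite structure imposes a congruence on the new row modulo polynomials, and the infinite structure imposes one modulo proper rational functions. The two can always be met together, since a rational function is the sum of a polynomial and a proper function (Proposition \ref{prop.suff}).
\end{itemize}
Thus we use neither the results of \cite{BaZa02,DmDoVa25,Sa80}, nor the index sum theorem, nor M\"obius transformations, and there are no separate cases for poles or for eigenvalues at infinity. No result of \cite{BDMR} is assumed. The hypothesis on the field is also weakened: a single polynomial determined by the data has to split.

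Several ingredients come from earlier work. The reduction is that of \cite[Theorem 4.5]{BDMR}, reproved here for rational matrices. The statement of the determinantal lemma, the way it gives necessity, and the choice of a triangular solution are also from \cite{BDMR}. Moving factors along a diagonal inside a $2\times2$ triangular block is a standard device in the triangularization of polynomial matrices \cite{AnDoHoMa21,Sa80,TaTiZa13}. An induction on a majorization that merges two terms into one is familiar from inverse eigenvalue and singular value problems \cite{ChLi83,JiHaLi08}. The solution of the two congruences extends the reduction of off-diagonal entries by division used in \cite{BDMR,TiZa13}. Our contribution is the proof of Lemma \ref{lem.minor} and the observation that one bordering step can be carried out at the finite points and at infinity simultaneously.

Section \ref{sec.prelim} collects the classical facts that we use, and Section \ref{sec.problems} fixes the data of the three problems. Section \ref{sec.fact} contains the reduction to a square matrix. The main theorem and its consequences are proved for rational matrices in Section \ref{sec.main} and specialized to polynomial matrices in Section \ref{sec.poly}. Section \ref{sec.concl} has some closing remarks. Appendix \ref{sec.app} proves a known result on dual minimal bases that is needed only for (P2) and (P3).

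\section{Preliminaries}\label{sec.prelim}

The field $\FF$ is arbitrary unless we say otherwise, and $\overline{\FF}$ is its algebraic closure. We usually omit the variable $s$. A monic polynomial \textit{splits} if it is a product, possibly empty, of factors $s-\lambda$ with $\lambda\in\FF$. The \textit{degree} of a rational function is the degree of its numerator minus that of its denominator, with $\deg 0=-\infty$. The functions of degree at most $0$ are called \textit{proper}. They form a ring $\Fpr$, whose units are the functions of degree $0$. Division with remainder gives
\begin{equation}\label{eq.split}
\FF(s)=\FF[s]+\Fpr .
\end{equation}
For a list of integers $k=(k_1,\dots,k_r)$ we write $D_k=\diag(s^{k_1},\dots,s^{k_r})$.

Let $h$ and $c$ be lists of $r$ integers with the same sum. Then $h$ is \textit{majorized} by $c$, written $h\prec c$, if for every $p$ the $p$ largest terms of $h$ add up to no more than the $p$ largest terms of $c$. Suppose that $c_1\le\dots\le c_r$, with $h$ in any order. By taking complements, $h\prec c$ is equivalent to
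\begin{equation}\label{eq.maj}
\sum_{i\in Z}h_i\ \ge\ \sum_{i=1}^{|Z|}c_i
\quad\text{for all } Z\subseteq\{1,\dots,r\},\text{ with equality if } |Z|=r .
\end{equation}

\subsection{Equivalence of rational matrices}

Throughout, $\mO$ stands for either $\FF[s]$ or $\Fpr$. Both are principal ideal domains with field of fractions $\FF(s)$. For nonzero $a,b\in\FF(s)$, we say that $a\mid b$ \textit{over} $\mO$ if $b/a\in\mO$. Over $\Fpr$ this means $\deg b\le\deg a$. When no ring is named, $\FF[s]$ is meant. The Smith form over $\mO$, applied after clearing denominators, gives the two Smith--McMillan forms.

\begin{theorem}[{\rm see \cite{AmMaZa15,Rose70,Vard91}}]\label{thm.smith}
A matrix $R\in\FF(s)^{m\times n}$ of rank $r$ can be written as
$$
R=U\begin{bmatrix}\diag(a_1,\dots,a_r)&0\\0&0\end{bmatrix}V,
$$
where $U$ and $V$ are invertible over $\mO$ and $a_1\mid\dots\mid a_r$ over $\mO$. For $1\le p\le r$, the product $a_1\cdots a_p$ generates the $\mO$-module spanned by the minors of order $p$ of $R$.
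\end{theorem}

We call $a_1,\dots,a_r$ the \textit{invariants of $R$ over $\mO$}. They are defined up to units of $\mO$. Over $\FF[s]$ they are normalized as quotients $\rho_i=\epsilon_i/\psi_i$ of coprime monic polynomials and called the \textit{invariant rational functions}. The condition $\rho_1\mid\dots\mid\rho_r$ says that $\epsilon_1\mid\dots\mid\epsilon_r$ and $\psi_r\mid\dots\mid\psi_1$. Over $\Fpr$ they are normalized as $s^{-q_1},\dots,s^{-q_r}$, and $q_1\le\dots\le q_r$ are the \textit{invariant orders at infinity}. By Theorem \ref{thm.smith}, every nonzero minor $\mu$ of order $p$ of $R$ satisfies
\begin{equation}\label{eq.minor}
\sum_{i=1}^p\deg\rho_i\ \le\ \deg\mu\ \le\ -\sum_{i=1}^p q_i ,
\end{equation}
and both inequalities are equalities if $p=r=m=n$.

\subsection{Minimal bases and indices}

A \textit{minimal basis} of a subspace $\mV$ of $\FF(s)^m$ is a basis of polynomial vectors whose degrees have the least possible sum. These degrees depend only on $\mV$ and are its \textit{minimal indices} \cite{Fo75}. We identify a basis with the matrix that has its vectors as columns.

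\begin{theorem}[{\rm \cite[Main Theorem]{Fo75}}]\label{thm.forney}
Let $K\in\FF[s]^{m\times r}$ have nonzero columns of degrees $k_1,\dots,k_r$, and let $K_h$ be the value at infinity of the proper matrix $KD_k^{-1}$. Then $K$ is a minimal basis if and only if $K_h$ and all the matrices $K(\lambda)$, $\lambda\in\overline{\FF}$, have rank $r$.
\end{theorem}

\begin{rem}\label{rem.inverse}
{\rm If $K$ is a minimal basis, then $K$ has a polynomial left inverse, because its Smith form is $\left[\begin{smallmatrix}I_r\\0\end{smallmatrix}\right]$. Also, $KD_k^{-1}$ has a proper left inverse, because one of its minors of order $r$ is nonzero at infinity and so is a unit of $\Fpr$.}
\end{rem}

Put $\mV^\perp=\{x\in\FF(s)^m: x^Tw=0\text{ for all }w\in\mV\}$, and let $\mR(R)$ be the column space of $R$ over $\FF(s)$. The minimal indices of $\mR(R)$ and $\mR(R^T)$ are the \textit{col-span} and \textit{row-span minimal indices} of $R$. Those of the null spaces $\mR(R)^\perp$ and $\mR(R^T)^\perp$ are its \textit{left} and \textit{right minimal indices}.

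The next result plays no part in the main theorem. Its first assertion is due to Forney \cite{Fo75}, and the converse was proved, over any field, in \cite{DeDoMaVa16}. A short proof of the version we need is in Appendix \ref{sec.app}.

\begin{proposition}\label{prop.dual}
Let $1\le r\le m$ and let $k_1,\dots,k_r$, $v_1,\dots,v_{m-r}$ be nonnegative integers. If the $k_j$ are the minimal indices of a subspace $\mV\subseteq\FF(s)^m$ and the $v_i$ are those of $\mV^\perp$, then $\sum_j k_j=\sum_i v_i$. Conversely, if the sums agree and $\FF$ is infinite, such a subspace exists.
\end{proposition}

\section{Statement of the problems for rational matrices}\label{sec.problems}

The three problems share the following data:
\begin{itemize}
\item positive integers $m$, $n$ and $r\le\min\{m,n\}$;
\item quotients of monic polynomials $\rho_1\mid\dots\mid\rho_r$, and integers $q_1\le\dots\le q_r$;
\item integers $k_1\ge\dots\ge k_r\ge0$ and $\ell_1\ge\dots\ge\ell_r\ge0$.
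\end{itemize}
A matrix $R\in\FF(s)^{m\times n}$ is \textit{admissible} if it has rank $r$, invariant rational functions $\rho_1,\dots,\rho_r$, and invariant orders at infinity $q_1,\dots,q_r$.

\begin{problem}\label{p1}
Given minimal bases $K\in\FF[s]^{m\times r}$ and $L^T\in\FF[s]^{n\times r}$ with column degrees $k_1,\dots,k_r$ and $\ell_1,\dots,\ell_r$, decide whether some admissible $R$ has $\mR(R)=\mR(K)$ and $\mR(R^T)=\mR(L^T)$.
\end{problem}

\begin{problem}\label{p2}
Decide whether some admissible $R$ has col-span minimal indices $k_1,\dots,k_r$ and row-span minimal indices $\ell_1,\dots,\ell_r$.
\end{problem}

\begin{problem}\label{p3}
Given also nonnegative integers $v_1,\dots,v_{m-r}$ and $d_1,\dots,d_{n-r}$, decide whether some $R$ as in Problem \ref{p2} has these as its left and right minimal indices, respectively.
\end{problem}

In each case we call such an $R$ a \textit{solution}. We shall use the lists $\kappa$, $h$ and $c$ given by
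\begin{equation}\label{eq.lists}
\kappa_i=k_{r+1-i},\qquad h_i=-(\kappa_i+\ell_i),\qquad c_i=\deg\rho_i+q_i,\qquad 1\le i\le r .
\end{equation}
The lists $\kappa$ and $c$ are nondecreasing, while $h$ need not be monotone.

\section{A factorization and a reformulation of Problem \ref{p1}}\label{sec.fact}

Reversing the order of the columns of $K$ does not change $\mR(K)$. So in this section we take the column degrees of $K$ to be $\kappa_1,\dots,\kappa_r$.

\begin{lemma}\label{lem.reform}
Problem \ref{p1} has a solution if and only if there is a nonsingular $E\in\FF(s)^{r\times r}$ such that
\begin{equation}\label{eq.core}
\begin{array}{l}
E \text{ has invariants } \rho_1,\dots,\rho_r \text{ over } \FF[s],\\[2pt]
F=D_\kappa ED_\ell \text{ has invariants } s^{-q_1},\dots,s^{-q_r} \text{ over } \Fpr .
\end{array}
\end{equation}
\end{lemma}

\begin{proof}
By Remark \ref{rem.inverse} there are polynomial matrices $X,Y$ with $XK=LY=I_r$. If $R$ has the prescribed column and row spaces, then $R=KXR=RYL$. Hence $R=KEL$, where $E=XRY$ is nonsingular because $R$ has rank $r$. Conversely, if $E$ is nonsingular, then $R=KEL$ has the prescribed spaces and $E=XRY$.

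By the Cauchy--Binet formula, the identities $R=KEL$ and $E=XRY$ imply that the minors of order $p$ of $R$ and of $E$ span the same $\FF[s]$-module. So $R$ and $E$ have the same invariants over $\FF[s]$. In $R=(KD_\kappa^{-1})F(D_\ell^{-1}L)$, the outer factors are proper and have proper left and right inverses, respectively. The same argument therefore shows that $R$ and $F$ have the same invariants over $\Fpr$.
\end{proof}

\section{Solution to the problems for rational matrices}\label{sec.main}

The main theorem is the following. It is proved in Subsections \ref{sec.nec} and \ref{sec.suf}.

\begin{theorem}\label{thm.main}
Let $g_1\ge\dots\ge g_r$ be the numbers $k_r+\ell_1,\dots,k_1+\ell_r$ arranged in nonincreasing order. If Problem \ref{p1} has a solution, then
\begin{equation}\label{eq.main}
(-g_r,\dots,-g_1)\prec(\deg\rho_r+q_r,\dots,\deg\rho_1+q_1).
\end{equation}
Conversely, if \eqref{eq.main} holds and the polynomial $\rho_r/\rho_1$ splits, then Problem \ref{p1} has a solution.
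\end{theorem}

\begin{rem}
{\rm In the notation \eqref{eq.lists}, condition \eqref{eq.main} reads $h\prec c$, so it is exactly \eqref{eq.maj}. An algebraically closed field is infinite and every monic polynomial over it splits. Hence Theorem \ref{thm.main} and the two theorems below contain \cite[Theorems 6.2, 6.4 and 6.5]{BDMR}. The splitting hypothesis cannot simply be omitted, by \cite[Example 5.4]{BDMR}.}
\end{rem}

\begin{theorem}\label{thm.p2}
If Problem \ref{p2} has a solution, then \eqref{eq.main} holds and
\begin{equation}\label{eq.full}
k_1=\dots=k_r=0\ \text{ if } r=m,\qquad \ell_1=\dots=\ell_r=0\ \text{ if } r=n .
\end{equation}
The converse is true if $\FF$ is infinite and $\rho_r/\rho_1$ splits.
\end{theorem}

\begin{theorem}\label{thm.p3}
If Problem \ref{p3} has a solution, then \eqref{eq.main} holds and
\begin{equation}\label{eq.sums}
\sum_{i=1}^{m-r}v_i=\sum_{i=1}^rk_i,\qquad \sum_{i=1}^{n-r}d_i=\sum_{i=1}^r\ell_i .
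\end{equation}
The converse is true if $\FF$ is infinite and $\rho_r/\rho_1$ splits.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm.p2} and \ref{thm.p3}]
Let $R$ solve Problem \ref{p3}. Theorem \ref{thm.main}, applied to minimal bases of $\mR(R)$ and $\mR(R^T)$, gives \eqref{eq.main}, and Proposition \ref{prop.dual} gives \eqref{eq.sums}. Conversely, by \eqref{eq.sums} and Proposition \ref{prop.dual}, there are minimal bases $K$ and $L^T$ with column degrees $k_i$ and $\ell_i$ such that $\mR(K)^\perp$ and $\mR(L^T)^\perp$ have minimal indices $v_i$ and $d_i$. The matrix that Theorem \ref{thm.main} provides for these bases solves Problem \ref{p3}. Theorem \ref{thm.p2} follows, because nonnegative integers $v_i$ and $d_i$ satisfying \eqref{eq.sums} exist exactly when \eqref{eq.full} holds.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}: necessity}\label{sec.nec}

We regard subsets of $\{1,\dots,r\}$ as increasing lists. For two lists of the same length, $J\le I$ means that the inequality holds term by term. The submatrix of $E$ with rows $I$ and columns $J$ is $E(I,J)$. The next lemma is \cite[Lemma A.1]{BDMR} with the rows numbered in reverse.

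\begin{lemma}\label{lem.minor}
Let $E$ be a nonsingular $r\times r$ matrix over a field. For every nonempty $Z\subseteq\{1,\dots,r\}$ there are $I$ and $J$ such that $J\le Z\le I$ and $\det E(I,J)\ne0$.
\end{lemma}

\begin{proof}
We use descending induction on $|Z|$, the case $|Z|=r$ being clear. If $|Z|<r$, add one element to $Z$, and let $t$ be its position in the enlarged list $Z'$. By induction, $B=E(I',J')$ is nonsingular for some $J'\le Z'\le I'$. The first $t$ columns of $B^{-1}$ are independent, so their nonzero entries cannot all lie in the first $t-1$ rows. Thus $(B^{-1})_{ba}\ne0$ for some $a\le t\le b$. By the cofactor formula, deleting row $a$ and column $b$ from $B$ leaves a nonsingular matrix $E(I,J)$. Deleting position $t$ from all three lists preserves the inequalities $J'\le Z'\le I'$. Deleting instead position $a\le t$ from $I'$ can only increase the remaining list, and deleting position $b\ge t$ from $J'$ can only decrease it. Hence $J\le Z\le I$.
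\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{thm.main}]
Take $E$ and $F$ as in Lemma \ref{lem.reform}. Given $Z$ with $p\ge1$ elements, choose $I$ and $J$ by Lemma \ref{lem.minor}. Apply the upper bound in \eqref{eq.minor} to $F$ and the lower bound to $E$. Since $\kappa$ is nondecreasing and $\ell$ is nonincreasing,
\begin{align*}
-\sum_{i=1}^pq_i\ \ge\ \deg\det F(I,J)
&=\sum_{i\in I}\kappa_i+\sum_{j\in J}\ell_j+\deg\det E(I,J)\\
&\ge-\sum_{i\in Z}h_i+\sum_{i=1}^p\deg\rho_i .
\end{align*}
For $p=r$ equality holds throughout. This is \eqref{eq.maj}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}: sufficiency}\label{sec.suf}

The following bordering step is valid over both rings $\mO$. What matters is that it constrains the new row only modulo $\mO$.

\begin{lemma}\label{lem.border}
Let $a_1\mid\dots\mid a_r$ and $a_j\mid b\mid a_{j+1}$ over $\mO$, where $1\le j<r$. Suppose that $M\in\FF(s)^{(r-1)\times(r-1)}$ has invariants
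\begin{equation}\label{eq.merged}
a_1,\dots,a_{j-1},\ a_ja_{j+1}/b,\ a_{j+2},\dots,a_r
\end{equation}
over $\mO$. Then there is a rational row vector $x$ such that
$\left[\begin{smallmatrix}b&by\\0&M\end{smallmatrix}\right]$
has invariants $a_1,\dots,a_r$ over $\mO$ whenever $y-x\in\mO^{1\times(r-1)}$.
\end{lemma}

\begin{proof}
Write $M=USV$, where $S$ is diagonal with entries \eqref{eq.merged} and $U,V$ are invertible over $\mO$. Let $e_j$ be the $j$th unit row vector and put $x=(a_j/b)e_jV$. Then
$$
\begin{bmatrix}b&by\\0&M\end{bmatrix}
=\begin{bmatrix}1&0\\0&U\end{bmatrix}
\begin{bmatrix}b&a_je_j\\0&S\end{bmatrix}
\begin{bmatrix}1&y-x\\0&V\end{bmatrix},
$$
and the outer factors are invertible over $\mO$. Up to permutations, the middle factor is the direct sum of the $a_i$ with $i\ne j,j+1$ and the block
$$
\begin{bmatrix}b&a_j\\0&a_ja_{j+1}/b\end{bmatrix}.
$$
This block has invariants $a_j,a_{j+1}$, since its entry $a_j$ divides the other nonzero entries and its determinant is $a_ja_{j+1}$.
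\end{proof}

By Lemma \ref{lem.reform}, the next proposition completes the proof of Theorem \ref{thm.main}.

\begin{proposition}\label{prop.suff}
If $h\prec c$ and $\rho_r/\rho_1$ splits, then some upper triangular $E\in\FF(s)^{r\times r}$ satisfies \eqref{eq.core}.
\end{proposition}

\begin{proof}
We use induction on $r$. If $r=1$, take $E=\rho_1$. Then $F=s^{-h_1}\rho_1$ has degree $-q_1$, because $h_1=c_1$. Now let $r>1$.

\smallskip
\textit{The corner entry.} Taking $Z=\{1\}$ and $Z=\{2,\dots,r\}$ in \eqref{eq.maj} gives $c_1\le h_1\le c_r$. So $c_j\le h_1\le c_{j+1}$ for some $j<r$. As $\rho_{j+1}/\rho_j$ splits, we can pass from the pair $(\rho_j,q_j)$ to the pair $(\rho_{j+1},q_{j+1})$ in steps that either multiply the first component by some $s-\lambda$ or add $1$ to the second. Each step raises by $1$ the degree of the first component plus the second. Hence one of the pairs $(\rho,q)$ on the way satisfies
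\begin{equation}\label{eq.corner}
\rho_j\mid\rho\mid\rho_{j+1},\qquad q_j\le q\le q_{j+1},\qquad \deg\rho+q=h_1 .
\end{equation}

\textit{The smaller matrix.} Replace the $j$th and $(j+1)$th pairs by the single pair
$$
(\rho_j\rho_{j+1}/\rho,\ \ q_j+q_{j+1}-q).
$$
It also lies between those two pairs, so the new data again satisfy the divisibility, ordering and splitting hypotheses. The list $c$ becomes
$$
c'=(c_1,\dots,c_{j-1},\ c_j+c_{j+1}-h_1,\ c_{j+2},\dots,c_r).
$$
We have $(h_2,\dots,h_r)\prec c'$. Indeed, the condition to be checked for $Z\subseteq\{2,\dots,r\}$ is \eqref{eq.maj} for $Z$ if $|Z|<j$, and \eqref{eq.maj} for $Z\cup\{1\}$ if $|Z|\ge j$. By induction there is an upper triangular $E'$ such that $E'$ and
$$
F'=\diag(s^{\kappa_2},\dots,s^{\kappa_r})\,E'\,\diag(s^{\ell_2},\dots,s^{\ell_r})
$$
satisfy \eqref{eq.core} for the new data.

\smallskip
\textit{The first row.} Put $\beta=s^{-h_1}\rho$, which has degree $-q$, and $\Delta=\diag(s^{\ell_2-\ell_1},\dots,s^{\ell_r-\ell_1})$, which is proper. For any rational row vector $y$,
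$$
E=\begin{bmatrix}\rho&\rho y\\0&E'\end{bmatrix}
\qquad\text{gives}\qquad
F=D_\kappa ED_\ell=\begin{bmatrix}\beta&\beta y\Delta\\0&F'\end{bmatrix}.
$$
By \eqref{eq.corner}, Lemma \ref{lem.border} applies over $\FF[s]$ with $a_i=\rho_i$, $b=\rho$, $M=E'$, and over $\Fpr$ with $a_i=s^{-q_i}$, $b=\beta$, $M=F'$. It yields two rows $x$ and $x_\infty$ such that \eqref{eq.core} holds as soon as
$$
y-x\ \text{ is polynomial}\qquad\text{and}\qquad y\Delta-x_\infty\ \text{ is proper}.
$$
Using \eqref{eq.split}, write $x_\infty\Delta^{-1}-x=u+w$ with $u$ polynomial and $w$ proper, and take $y=x+u$. Then $y-x=u$ is polynomial and $y\Delta-x_\infty=-w\Delta$ is proper.
\end{proof}

\begin{example}
{\rm Let $r=2$, $k=\ell=(1,0)$, $(\rho_1,\rho_2)=(1,s(s+1))$ and $(q_1,q_2)=(-3,-1)$. Then $h=(-1,-1)\prec c=(-3,1)$. Choose $(\rho,q)=(s,-2)$, so that $E'=s+1$, $\beta=s^2$ and $\Delta=1/s$. We may take $x=1/s$ and $x_\infty=s$, which gives $y=1/s+s^2$ and
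$$
E=\begin{bmatrix}s&1+s^3\\0&s+1\end{bmatrix},\qquad
F=\begin{bmatrix}s^2&1+s^3\\0&s(s+1)\end{bmatrix}.
$$
In the off-diagonal entry, the term $1$ comes from the finite structure and the term $s^3$ from the structure at infinity. The computation holds over every field. This includes the field with two elements, where $0$, $1$ and $\infty$ are all eigenvalues of $KEL$, so that no M\"obius transformation can free $\infty$ of eigenvalues.}
\end{example}

\section{Results for polynomial matrices}\label{sec.poly}

A rational matrix $A$ of rank $r\ge1$ is polynomial exactly when its invariant rational functions are polynomials, which are then called its \textit{invariant factors}. In that case its degree is $d=-q_1$, by Theorem \ref{thm.smith} with $p=1$. Its \textit{partial multiplicities of $\infty$} are the exponents $f_1\le\dots\le f_r$ of $t$ in the invariant factors of $t^dA(1/t)$. A minor $\mu$ of order $p$ of $A$ corresponds to a minor of $t^dA(1/t)$ that vanishes to order $pd-\deg\mu$ at $t=0$. Hence $f_i=q_i+d$ for all $i$ (see also \cite[Proposition 6.14]{AmMaZa15}).

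The polynomial problems are therefore special cases of the rational ones. The next theorem contains \cite[Theorems 5.1, 5.3 and 5.5]{BDMR}.

\begin{theorem}\label{thm.poly}
Let $\alpha_1\mid\dots\mid\alpha_r$ be monic polynomials, and let $d\ge0$ and $0\le f_1\le\dots\le f_r$ be integers. In Problems \ref{p1}--\ref{p3}, let ``admissible'' mean polynomial of rank $r$ and degree $d$, with invariant factors $\alpha_1,\dots,\alpha_r$ and partial multiplicities of $\infty$ equal to $f_1,\dots,f_r$. Consider the conditions
\begin{equation}\label{eq.poly}
f_1=0,\qquad (d-g_r,\dots,d-g_1)\prec(\deg\alpha_r+f_r,\dots,\deg\alpha_1+f_1).
\end{equation}
\begin{enumerate}
\item[\rm(i)] For Problem \ref{p1} to have a solution, \eqref{eq.poly} is necessary. It is sufficient if $\alpha_r/\alpha_1$ splits.
\item[\rm(ii)] For Problem \ref{p2}, conditions \eqref{eq.poly} and \eqref{eq.full} are necessary. For Problem \ref{p3}, conditions \eqref{eq.poly} and \eqref{eq.sums} are necessary. In both cases they are sufficient if $\FF$ is infinite and $\alpha_r/\alpha_1$ splits.
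\end{enumerate}
In particular, the stated conditions are necessary and sufficient over an algebraically closed field.
\end{theorem}

\begin{proof}
Every nonzero polynomial matrix has $f_1=q_1+d=0$. If $f_1=0$, the remarks above show that admissibility in the present sense is admissibility in the sense of Section \ref{sec.problems} with $\rho_i=\alpha_i$ and $q_i=f_i-d$. Adding $d$ to every term of \eqref{eq.main} gives the majorization in \eqref{eq.poly}. Now apply Theorems \ref{thm.main}, \ref{thm.p2} and \ref{thm.p3}.
\end{proof}

\section{Conclusions and open problems}\label{sec.concl}

The six existence theorems of \cite{BDMR} have been obtained from one result on square matrices, whose two directions are proved by removing and by adding a row and a column. The construction takes $r-1$ bordering steps, and its only use of a hypothesis on the field is the choice of the pair $(\rho,q)$ in \eqref{eq.corner}. When $\rho_r/\rho_1$ does not split, it still succeeds whenever such a pair is available at every step. We do not know a condition that is both necessary and sufficient in that case, even over the real numbers.

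\begin{appendices}
\section{Dual minimal bases}\label{sec.app}

\begin{proof}[Proof of Proposition \ref{prop.dual}]
If $r=m$, both assertions hold because $I_m$ is a minimal basis of $\FF(s)^m$. Let $r<m$.

Let $K$ and $N$ be minimal bases of $\mV$ and $\mV^\perp$ with column degrees $k_j$ and $v_i$. If $X$ and $Y$ are left inverses of $K$ and $N$, then
$$
\begin{bmatrix}X\\N^T\end{bmatrix}\begin{bmatrix}K&Y^T\end{bmatrix}
=\begin{bmatrix}I_r&XY^T\\0&I_{m-r}\end{bmatrix}.
$$
The determinant $\delta$ of the first factor does not depend on $X$, since the rows of two left inverses of $K$ differ by combinations of the rows of $N^T$. Choosing $X$ and $Y$ polynomial shows that $\delta$ is a nonzero constant. Now write the same identity for $KD_k^{-1}$ and $ND_v^{-1}$ with proper left inverses (Remark \ref{rem.inverse}). The first of these inverses has the form $D_kX$ with $XK=I_r$. Therefore
$$
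\det\begin{bmatrix}D_kX\\D_v^{-1}N^T\end{bmatrix}=s^{\sum_jk_j-\sum_iv_i}\,\delta
$$
is a unit of $\Fpr$, and the two sums agree.

Conversely, choose $\Lambda\subset\FF$ with $\sum_jk_j=\sum_iv_i$ elements. Divide it into disjoint sets $A_1,\dots,A_r$ with $|A_j|=k_j$, and also into disjoint sets $B_1,\dots,B_{m-r}$ with $|B_i|=v_i$. Write $\pi_A=\prod_{\lambda\in A}(s-\lambda)$. Let $G$ be the $(m-r)\times r$ matrix with entries $G_{ij}=\sum_{\lambda\in B_i\cap A_j}(s-\lambda)^{-1}$, and put
$$
K=\begin{bmatrix}I_r\\G\end{bmatrix}\diag(\pi_{A_1},\dots,\pi_{A_r}),\qquad
N=\begin{bmatrix}-G^T\\I_{m-r}\end{bmatrix}\diag(\pi_{B_1},\dots,\pi_{B_{m-r}}).
$$
These matrices are polynomial and $N^TK=0$. As $G$ vanishes at infinity, $K$ has column degrees $k_j$ and $K_h=\left[\begin{smallmatrix}I_r\\0\end{smallmatrix}\right]$. If $\lambda\in\overline{\FF}\setminus\Lambda$, the diagonal upper block of $K(\lambda)$ is nonsingular. If $\lambda\in B_i\cap A_j$, only the $j$th diagonal entry of that block vanishes, and the $(r+i,j)$ entry of $K(\lambda)$ is nonzero. In both cases $K(\lambda)$ has rank $r$, so $K$ is a minimal basis by Theorem \ref{thm.forney}. By symmetry, $N$ is a minimal basis with column degrees $v_i$. Take $\mV=\mR(K)$; then $\mV^\perp=\mR(N)$ by a count of dimensions.
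\end{proof}
\end{appendices}

\end{document}
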